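\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Bbbb}{\mathbb{B}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\id}{\mathrm{id}}
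\newcommand{\on}{{\upharpoonright}}
\newcommand{\lk}{{<}\kappa}
\newcommand{\tup}[1]{\langle #1\rangle}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rge}{rge}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\tp}{tp}

\title[Forcing morasses with small conditions]{Forcing gap-one simplified
morasses with small conditions, and the ground models over which this can be done}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morgan added a $(\kappa^+,1)$-simplified morass by a $\lambda$-cc forcing with
working parts of size $\lk$, assuming $2^\kappa<\lambda$. We replace the
cardinal arithmetic by a combinatorial hypothesis which is necessary as well as
sufficient. It holds, for example, in the usual model of the Proper Forcing
Axiom. We also show that some hypothesis is needed whatever forcing is used.
Under Martin's Maximum no outer model with the same $\omega_1$ and $\omega_2$
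contains an $(\omega_1,1)$-simplified morass, and this conclusion is
equiconsistent with an inaccessible cardinal.
\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

A combinatorial structure on $\omega_2$ can often be forced in two ways. One
may approximate it by countable pieces, which usually collapses the continuum
to $\omega_1$. Or one may use finite pieces, with countable models as side
conditions to protect the cardinals. The second method was brought to
$\omega_2$ by Friedman \cite{Friedman} and Mitchell \cite{Mitchell}, and one
of its attractions is that it can do without the Continuum Hypothesis. In
place of CH Friedman used a \emph{thin} stationary set of countable subsets of
$\omega_2$, as Krueger later did in his theory of adequate sets
\cite{Krueger}.

For morasses, cardinal arithmetic has remained part of the hypothesis.
Velleman's forcing \cite{Velleman} adds a $(\kappa^+,1)$-simplified morass by
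conditions of size $\kappa$, and preserves cardinals when $2^\kappa=\kappa^+$.
Answering a question of Shelah and Velleman, Morgan
\cite[Theorem 8.1]{Morgan} did the same with working parts of size $\lk$. For
regular $\lambda>2^\kappa$ he gave a $\lambda$-cc forcing which preserves
$\kappa^+$, makes $\lambda$ into $\kappa^{++}$, and adds a simplified morass
with the antichain property.\footnote{We refer to the arXiv version. Its proofs
use models of size $\kappa$ closed under sequences of length $\lk$, and models
of size ${<}\lambda$ closed under $\kappa$-sequences. We therefore read its
hypotheses as including $\kappa^{<\kappa}=\kappa$, and $\nu^\kappa<\lambda$
for all $\nu<\lambda$. Remark \ref{arith-remark} shows that the latter is
needed.} Miyamoto \cite{Miyamoto1,Miyamoto2} has given other forcings with
finite conditions for $\kappa=\omega$. Side conditions made of isomorphic
submodels of $H_\lambda$ tend to collapse $2^\omega$ when CH fails (see
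\cite{KM}), and we know of no earlier result which says when a morass can be
added, preserving cardinals, over a model of $2^\kappa>\kappa^+$.

One would like to remove the hypothesis altogether. We show that this is
impossible, and we find what should take its place.

The replacement is a principle $\FT(\kappa,\lambda)$, for `few types'. It
asks for a thin family $\cA$ of subsets of $\lambda$, and for stationarily
many models $M$ with $M\cap\lambda\in\cA$, such that the structures
$(M\cap\lambda,<,\cA\cap M)$ fall into fewer than $\lambda$ isomorphism
classes. From $\FT(\kappa,\lambda)$ we obtain a $\lambda$-Knaster forcing, with
conditions of size $\lk$, which is strongly proper on a stationary set and adds
a stationary morass with the antichain property. Conversely, if \emph{any}
$\lambda$-cc forcing which is proper on a stationary set adds a morass with top
$\lambda$, then $\FT(\kappa,\lambda)$ holds. The principle follows from
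Morgan's hypothesis, but it puts no bound on $2^\kappa$. For instance,
$\FT(\omega,\omega_2)$ holds in every proper forcing extension of a model of
CH.

In the other direction, Martin's Maximum implies that no extension with the
same $\omega_1$ and $\omega_2$ has an $(\omega_1,1)$-simplified morass. This
sets morasses apart from $\square_{\omega_1}$, which can always be added
without collapsing $\omega_1$ or $\omega_2$. We obtain the same conclusion
from an inaccessible cardinal, and this is optimal.

Several ideas are borrowed. Our conditions are small morass segments, as in
\cite{Morgan}, and the two ways in which we amalgamate them are Morgan's. The
change is that all maps are drawn from a restricted family, and that the models
are replaced by \emph{marks} which record only their types. Strongly generic
conditions are due to Mitchell \cite{Mitchell}. The result about Martin's
Maximum uses the disjoint club sequences of Friedman and Krueger \cite{FK}. The
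model built from an inaccessible codes reals by closed sets inside stationary
sets, in the manner of \cite{FMS}. Reading a real from the position of one
countable set inside another is an idea found in \cite{CV}.

We now fix notation and recall the definition of a simplified morass.

\begin{notation}
Throughout, $\kappa$ is an infinite cardinal with $\kappa^{<\kappa}=\kappa$,
and $\lambda>\kappa^+$ is regular. We write $g\cdot f$ for composition, and
use the same notation for sets of maps. The image of $X$ under $f$ is $f``X$.
A \emph{filtration} of a set $Z$ is a continuous $\subseteq$-increasing
$\kappa^+$-sequence of sets of size at most $\kappa$ whose union is $Z$. Any
two filtrations of $Z$ agree on a club. An \emph{outer model} is a transitive
model of ZFC which includes $V$ and has the same ordinals; the reader may think
of a forcing extension.
\end{notation}

\begin{definition}
A pair $\{\id,h\}$ of order preserving maps from $\theta$ into $\eta$ is an
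\emph{amalgamation pair} if there is $\sigma<\theta$ such that
$h\on\sigma=\id$, and $h(\sigma+\xi)=\theta+\xi$ whenever $\sigma+\xi<\theta$.
It is \emph{exact} if $\eta=\theta\cup\rge(h)$.
\end{definition}

\begin{definition}[\cite{Velleman}, in the form used in \cite{Morgan}]
\label{morass}
A \emph{$(\kappa^+,1)$-simplified morass} consists of an increasing sequence
of ordinals $\tup{\theta_\alpha\mid\alpha\le\kappa^+}$, and sets
$\cF_{\alpha\beta}$ of order preserving maps from $\theta_\alpha$ into
$\theta_\beta$ for $\alpha\le\beta\le\kappa^+$, such that the following hold.
\begin{enumerate}[(M1)]
\item If $\alpha\le\beta<\kappa^+$ then $\theta_\beta<\kappa^+$ and
$|\cF_{\alpha\beta}|\le\kappa$.
\item $\cF_{\alpha\alpha}=\{\id\}$, and
$\cF_{\alpha\gamma}=\cF_{\beta\gamma}\cdot\cF_{\alpha\beta}$ for
$\alpha\le\beta\le\gamma$.
\item Each $\cF_{\alpha,\alpha+1}$ is a singleton or an amalgamation pair.
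\item If $\varepsilon\le\kappa^+$ is a limit, $\alpha_0,\alpha_1<\varepsilon$
and $f_j\in\cF_{\alpha_j\varepsilon}$, then there are $\gamma$ with
$\alpha_0,\alpha_1\le\gamma<\varepsilon$ and $g\in\cF_{\gamma\varepsilon}$
such that $f_j\in g\cdot\cF_{\alpha_j\gamma}$ for $j=0,1$.
\item The ranges of the maps in $\bigcup_{\alpha<\kappa^+}\cF_{\alpha\kappa^+}$
cover $\theta_{\kappa^+}$.
\item $\theta_{\kappa^+}=\kappa^{++}$.
\end{enumerate}
\end{definition}

Write $\xi_\alpha=i$ if $f(i)=\xi$ for some $f\in\cF_{\alpha\kappa^+}$. There
is at most one such $i$ (see Lemma \ref{filtrations}). The morass has the
\emph{antichain property} if every $Z\subseteq\kappa^{++}$ of size
$\kappa^{++}$ has members $\nu<\nu'$ such that $\nu_\alpha\le\nu'_\alpha$
whenever both are defined. It is \emph{stationary} if the ranges in (M5) form
a $\kappa$-stationary set, in the sense of Definition \ref{good}. For these
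notions see \cite{SVV} and \cite{Morgan}.

Section \ref{background} introduces $\FT(\kappa,\lambda)$ and gives examples.
The forcing is defined in Section \ref{definition}. Sections \ref{small} and
\ref{large} deal with the preservation of cardinals, and Section \ref{adds}
with the generic morass. In Section \ref{necessary} we prove that the
hypothesis is necessary. Section \ref{negative} contains the models over which
no morass can be added. The theorems are stated in full in Section
\ref{summary}, together with what is left open.

\section{Background material on patterns, types and good models}
\label{background}

For a set of ordinals $Y$ let $\pi_Y:\otp(Y)\to Y$ be its increasing
enumeration. For sets of ordinals $X$ and $t$ put
\[
X/Y=\{i\mid\pi_Y(i)\in X\},\qquad Y[t]=\{\pi_Y(i)\mid i\in t\cap\otp(Y)\}.
\]
We call $X/Y$ the \emph{pattern} of $X$ in $Y$. The following identities are
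used without comment:
\begin{gather*}
Y[X/Y]=X\cap Y,\qquad Y[t][u]=Y[t[u]],\qquad
Y[t]\cap\beta=(Y\cap\beta)[t],\\
X/Y=(X/Z)/(Y/Z)\quad\text{and}\quad Y[t]/Z=(Y/Z)[t]\qquad
\text{if }Y\subseteq Z.
\end{gather*}
Also $\rge(g\cdot f)=\rge(g)[\rge(f)]$ for order preserving maps between
ordinals.

\begin{definition}
A set $T\subseteq[\kappa^+]^{\le\kappa}$ is \emph{closed} if it contains every
ordinal below $\kappa^+$, and contains $t\cup u$, $t/u$ and $t[u]$ whenever it
contains $t$ and $u$. For such $T$, a family
$\cA\subseteq[\lambda]^{\le\kappa}$ is a \emph{$T$-family} if
\[
X/Y\in T,\qquad Y[t]\in\cA,\qquad X\cup Y\in\cA\qquad
\text{for all }X,Y\in\cA\text{ and }t\in T.
\]
A family $\cA$ is \emph{thin} if $\cA\on\beta=\{X\cap\beta\mid X\in\cA\}$ has
size less than $\lambda$ for all $\beta<\lambda$.
\end{definition}

Every subset of $[\kappa^+]^{\le\kappa}$ of size less than $\lambda$ is
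included in a closed set of size less than $\lambda$. A $T$-family is closed
under initial segments.

\begin{definition}\label{good}
A \emph{good model} is an $M\prec H_\chi$, for some regular $\chi>2^\lambda$,
such that $|M|=\kappa$, $\kappa\cup\{\kappa,\lambda\}\subseteq M$ and
${}^{<\kappa}M\subseteq M$. We put $\delta_M=M\cap\kappa^+$; this is an
ordinal of cofinality $\kappa$.

A set $\cS\subseteq[\lambda]^{\le\kappa}$ is \emph{$\kappa$-stationary} if for
every $F:{}^{<\kappa}\lambda\to\lambda$ some $Y\in\cS$ includes $\kappa$ and
is closed under $F$.
\end{definition}

For $\kappa=\omega$ this is ordinary stationarity. In general $\cS$ is
$\kappa$-stationary if and only if, for every $\chi$, each $x\in H_\chi$
belongs to a good $M\prec H_\chi$ with $M\cap\lambda\in\cS$. To find $M$,
close $Y\cup\{x,\kappa,\lambda\}$ under Skolem functions and the formation of
sequences of length $\lk$. There are only $\kappa$ terms, so one function $F$
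can code all their values in $\lambda$.

\begin{definition}
A forcing $\Qbb$ is \emph{proper on a stationary set} if, for some
$\chi>2^\lambda$ with $\cP(\Qbb)\in H_\chi$, each $x\in H_\chi$ belongs to a
good $N\prec H_\chi$ such that $\Qbb\in N$ and every $q\in\Qbb\cap N$ has an
$(N,\Qbb)$-generic extension. It is \emph{strongly proper on a stationary set}
if the extension can be taken \emph{strongly} generic, meaning that every
dense subset of $\Qbb\cap N$ is predense below it.
\end{definition}

Such a forcing preserves $\kappa^+$, by the usual argument. Here is our
hypothesis.

\begin{definition}\label{FT}
$\FT(\kappa,\lambda)$ says that there are a thin family
$\{a_i\mid i<\lambda\}\subseteq[\lambda]^{\le\kappa}$, with a fixed
enumeration, and a $\kappa$-stationary $\cS\subseteq\{a_i\mid i<\lambda\}$,
such that the \emph{types}
\[
\tp(Y)=\{a_i/Y\mid i\in Y\}\qquad(Y\in\cS)
\]
are fewer than $\lambda$ in number.
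\end{definition}

\begin{remark}\label{arith-remark}
Suppose $\cA$ is thin and cofinal in $[\lambda]^{\le\kappa}$, and let
$\nu<\lambda$. Every subset of $\nu$ of size at most $\kappa$ is included in a
member of $\cA\on\nu$. Hence $\nu^{<\kappa}<\lambda$, and if
$2^\kappa<\lambda$ then $\nu^\kappa<\lambda$. So, by Corollary
\ref{examples}(1) below, when $2^\kappa<\lambda$ the principle
$\FT(\kappa,\lambda)$ says just that $\nu^\kappa<\lambda$ for all
$\nu<\lambda$.
\end{remark}

\begin{lemma}\label{inner}
Let $U$ be an inner model of ZFC with the same $\kappa^+$, such that
$(2^\kappa)^U<\lambda$ and $\cA=U\cap[\lambda]^{\le\kappa}$ is
$\kappa$-stationary. Suppose that either $\lambda=\kappa^{++}$, or
$(\nu^\kappa)^U<\lambda$ for all $\nu<\lambda$. Then $\FT(\kappa,\lambda)$
holds with $\cS=\cA$.
\end{lemma}

\begin{proof}
In the second case $\cA$ is clearly thin. If $\lambda=\kappa^{++}$ and
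$\beta<\lambda$, then $[\beta]^{\le\kappa}$ has a cofinal subfamily of size at
most $\kappa^+$, which we may take inside $\cA$. Each of its members has at
most $(2^\kappa)^U$ subsets in $U$, so again $\cA$ is thin. Now enumerate
$\cA$ in $U$ in order type $\lambda$. The type of any member of $\cA$ lies in
$(H_{\kappa^+})^U$, a set of size less than $\lambda$.
\end{proof}

\begin{corollary}\label{examples}
$\FT(\kappa,\lambda)$ holds in each of the following cases.
\begin{enumerate}[(1)]
\item $\nu^\kappa<\lambda$ for all $\nu<\lambda$. Here we can take
$\cS=[\lambda]^{\le\kappa}$.
\item $\lambda=\kappa^{++}$, and some inner model $U$ of $2^\kappa=\kappa^+$
has the same $\kappa^+$ and $\kappa^{++}$.
\item $\kappa=\omega$, $\lambda=\omega_2$, and $V$ is a proper forcing
extension of a model $U$ with $(2^\omega)^U<\omega_2^V$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $U=V$. In (3), $U\cap[\lambda]^\omega$ is stationary by
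properness. For (2), given $F$ choose $\xi\in[\kappa^+,\lambda)$ closed under
$F$, and a filtration $\tup{Y_\delta\mid\delta<\kappa^+}\in U$ of $\xi$. If a
good model $N$ contains these objects then $N\cap\xi=Y_{\delta_N}$ is in $U$
and is closed under $F$.
\end{proof}

The next lemma is the only information about morasses that we need in Sections
\ref{necessary} and \ref{negative}.

\begin{lemma}\label{filtrations}
Suppose (M1)--(M5) hold, with $\theta_{\kappa^+}=\lambda$. Then each
$\xi<\lambda$ has a filtration $\tup{X^\xi_\delta\mid\delta<\kappa^+}$ such
that there are altogether at most $\kappa^+$ sequences
\[
\tup{X^\xi_\alpha/X^\xi_\delta\mid\alpha\le\delta}\qquad
(\xi<\lambda,\ \delta<\kappa^+).
\]
Moreover, if $\xi_\delta$ is defined and $\alpha\le\delta$, then $\xi_\delta$
determines whether $\xi_\alpha$ is defined, and its value.
\end{lemma}

\begin{proof}
We use Velleman's lemma \cite[Lemma 3.2]{Velleman}: if
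$f,g\in\cF_{\alpha\beta}$ and $f(i)=g(j)$, then $i=j$ and $f\on i=g\on i$. It
is proved by induction on $\beta$. At limits one uses (M4). At successors one
uses that the ranges of an amalgamation pair meet only below $\sigma$, where
both maps are the identity.

Put $A^\xi_\alpha=\rge(f)\cap\xi$ for any $f\in\cF_{\alpha\kappa^+}$ with
$\xi\in\rge(f)$, and $A^\xi_\alpha=\emptyset$ if there is no such $f$. These
sets increase with $\alpha$ by (M2), and their union is $\xi$ by (M4) and
(M5). So $X^\xi_\delta=\bigcup_{\alpha<\delta}A^\xi_\alpha$ defines a
filtration.

If $\xi_\delta$ is undefined then $A^\xi_\alpha=\emptyset$ for all
$\alpha\le\delta$. Otherwise fix $g\in\cF_{\delta\kappa^+}$ with
$g(\xi_\delta)=\xi$. By (M2) and Velleman's lemma, for $\alpha\le\delta$ we
have $\xi_\alpha=i$ if and only if $f(i)=\xi_\delta$ for some
$f\in\cF_{\alpha\delta}$. In that case
$A^\xi_\alpha=g``(\rge(f)\cap\xi_\delta)$. Hence the displayed sequence
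depends only on the pair $(\delta,\xi_\delta)$.
\end{proof}

\section{Definition of the forcing}\label{definition}

From here to the end of Section \ref{adds}, assume that
$\vec a=\tup{a_i\mid i<\lambda}$ and $\cS$ witness $\FT(\kappa,\lambda)$. Let
$\cT=\{\tp(Y)\mid Y\in\cS\}$. Choose a closed $T\supseteq\bigcup\cT$ of size
less than $\lambda$, and put
\[
\cA=\{a_i[t]\mid i<\lambda,\ t\in T\}.
\]

\begin{lemma}
$\cA$ is a thin $T$-family which includes $\cS$.
\end{lemma}

\begin{proof}
We have $a_i=a_i[\otp(a_i)]$, $a_i[t]\cap\beta=(a_i\cap\beta)[t]$ and
$a_i[t][u]=a_i[t[u]]$. So $\cA$ includes $\cS$, is thin, and is closed under
$Y\mapsto Y[u]$ for $u\in T$. Given $X=a_i[t]$ and $Y=a_j[u]$, choose
$Z\in\cS$ which includes $a_i\cup a_j\cup\{i,j\}$. Then $X/Z=(a_i/Z)[t]\in T$,
and likewise $Y/Z\in T$. Hence $X/Y=(X/Z)/(Y/Z)\in T$ and
$X\cup Y=Z[(X/Z)\cup(Y/Z)]\in\cA$.
\end{proof}

Choose $\mu<\lambda$ of cofinality $\kappa^+$ such that $T$, $\cT$ and all the
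$\cA\on\beta$ for $\beta<\mu$ have size at most $|\mu|$. Every member of
$\cA\on\mu$ is bounded in $\mu$, so $|\cA\on\mu|\le|\mu|$. Put
\[
R=T\cup(\cT\times(\cA\on\mu)),
\]
and fix a surjection $e:\mu\to R$.

\begin{definition}
A good model $M$ is \emph{very good} if $\vec a,T,e\in M$ and
$M\cap\lambda\in\cS$. For such $M$ let $\theta_M=\otp(M\cap\lambda)$ and
$\pi_M=\pi_{M\cap\lambda}$, and let
\[
m_M=(\tp(M\cap\lambda),\,M\cap\mu)\in R.
\]
A \emph{mark} is a pair of the form $m_M$. For a mark $m=(\tau,b)$ put
\[
R(m)=e``b,\qquad\Gamma(m)=\{u[t]\mid u\in\tau,\ t\in T\cap R(m)\},\qquad
\theta(m)=\bigcup\Gamma(m).
\]
\end{definition}

Every set belongs to some very good model.

\begin{lemma}\label{marks}
Let $M$ be very good and $m=m_M$.
\begin{enumerate}[(1)]
\item $R(m)=R\cap M$, $\Gamma(m)=\{X/(M\cap\lambda)\mid X\in\cA\cap M\}$, and
$\theta(m)=\theta_M$. In particular $\Gamma(m)$ is a subset of $T$ of size at
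most $\kappa$.
\item If $u\in\Gamma(m)$ and $t\in T\cap R(m)$ then $u[t]\in\Gamma(m)$.
\item If $m'\in R(m)$ is a mark then $R(m')\cup\Gamma(m')\subseteq R(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By elementarity $R\cap M=e``(M\cap\mu)$, and $\cA\cap M$ consists of the sets
$a_i[t]$ with $i\in M\cap\lambda$ and $t\in T\cap M$. These sets are subsets
of $M\cap\lambda$ and cover it. This gives (1). For (2), note that $T\cap M$
is closed under $(t,t')\mapsto t[t']$. In (3), the sets $R(m')$ and
$\Gamma(m')$ belong to $M$ and have size at most $\kappa$, so they are subsets
of $M$.
\end{proof}

It is convenient to index the levels of a condition by the ordinals $\theta$
themselves.

\begin{definition}
A \emph{segment} consists of a set $L\subseteq\kappa^+\setminus\{0\}$ of
\emph{levels} and, for $\theta\in L$ and $\eta\in L\cup\{\lambda\}$ with
$\theta\le\eta$, a non-empty set $\cF_{\theta\eta}$ of order preserving maps
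from $\theta$ into $\eta$. We require that $\cF_{\theta\theta}=\{\id\}$ and
$\cF_{\theta\zeta}=\cF_{\eta\zeta}\cdot\cF_{\theta\eta}$ for
$\theta\le\eta\le\zeta$, that $\lambda$ is directed, and that every level is
directed or split, in the following sense.
\begin{itemize}
\item $\eta$ is \emph{directed} if, whenever $\theta_0,\theta_1\in L\cap\eta$
and $f_j\in\cF_{\theta_j\eta}$, there are $\theta\in L\cap\eta$ with
$\theta\ge\theta_0,\theta_1$ and $g\in\cF_{\theta\eta}$ such that
$f_j\in g\cdot\cF_{\theta_j\theta}$ for $j=0,1$.
\item $\eta$ is \emph{split} if $L\cap\eta$ has a largest element $\theta$,
its \emph{predecessor}, and $\cF_{\theta\eta}$ is an exact amalgamation pair.
\end{itemize}
\end{definition}

If $\eta$ is directed and $L\cap\eta$ has a largest element $\theta$, then
$\cF_{\theta\eta}$ is a singleton. So no level is both directed and split.

\begin{definition}\label{forcing}
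A condition $p\in\Pbb$ is a segment $(L^p,\cF^p)$, together with a partial
function $m^p$ from $L^p$ to the set of marks, such that:
\begin{enumerate}[(P1)]
\item $L^p$ and each $\cF^p_{\theta\eta}$ have size less than $\kappa$;
\item the range of any $f\in\cF^p_{\theta\eta}$ is in $T$ if $\eta<\lambda$,
and in $\cA$ if $\eta=\lambda$;
\item if $m^p(\eta)=m$, then
\begin{enumerate}[(a)]
\item $\eta=\theta(m)$, and $\eta$ is directed,
\item $\rge(f)\in\Gamma(m)$ for all levels $\theta<\eta$ and
$f\in\cF^p_{\theta\eta}$,
\item $m^p(\theta)\in R(m)$ for all marked levels $\theta<\eta$.
\end{enumerate}
\end{enumerate}
We put $q\le p$ if $L^p\subseteq L^q$, $m^p\subseteq m^q$,
$\cF^p_{\theta\eta}\subseteq\cF^q_{\theta\eta}$ whenever the former is
defined, and every split level of $p$ is split in $q$ with the same
predecessor.
\end{definition}

When $\kappa=\omega$ a condition consists of finitely many maps and finitely
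many marks. By Remark \ref{arith-remark} we have $\lambda^{<\kappa}=\lambda$,
so $|\Pbb|\le\lambda$.

\section{Preservation of $\kappa^+$ and smaller cardinals}\label{small}

\begin{lemma}\label{unions}
The coordinatewise union of a directed subset of $\Pbb$ is a segment which
satisfies (P2) and (P3). A level which is split in some member is split in the
union, with the same predecessor and pair. Hence $\Pbb$ is $\lk$-directed
closed.
\end{lemma}

\begin{proof}
Any finitely many levels, maps and marks of the union occur together in one
member. This gives the composition law, (P2), and (b) and (c) of (P3). It also
shows that $\lambda$ is directed, as is every level which is split in no
member. Marked levels are of this kind. If $\eta$ is split in $p$ with
predecessor $\theta$, then no extension of $p$ has a level between $\theta$
and $\eta$, or a further map from $\theta$ to $\eta$. Finally, $\kappa$ is
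regular, so the union of fewer than $\kappa$ conditions satisfies (P1).
\end{proof}

For very good $M$, let $q_M$ be the condition whose only level is $\theta_M$,
marked by $m_M$, with $\cF_{\theta_M\lambda}=\{\pi_M\}$. If $q\le q_M$, define
$q\on M$ as follows. Its levels are those in $L^q\cap\theta_M$. The maps
between them, and their marks, are as in $q$. Finally,
\[
\cF^{q\on M}_{\theta\lambda}=\pi_M\cdot\cF^q_{\theta\theta_M}.
\]

\begin{lemma}\label{gluing}
Let $M$ be very good and $q\le q_M$. Then $q\on M\in\Pbb\cap M$, and every
$s\in\Pbb\cap M$ with $s\le q\on M$ is compatible with $q$.
\end{lemma}

\begin{proof}
Since $\theta_M$ is directed in $q$, $\lambda$ is directed in $q\on M$. By
(P3)(b) and Lemma \ref{marks}(1), each map of $q\on M$ into $\lambda$
enumerates a member of $\cA\cap M$. So $q\on M$ is a condition, and these maps
and their domains are in $M$. If $f$ is a map between levels of $q\on M$, then
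$f=g^{-1}\cdot(g\cdot f)$ for a map $g$ of $q\on M$ into $\lambda$, so
$f\in M$. The marks of $q\on M$ are in $M$ by (P3)(c). As
${}^{<\kappa}M\subseteq M$, we get $q\on M\in M$.

Now let $s\le q\on M$ be in $M$. Its levels are below $\delta_M\le\theta_M$,
and its maps into $\lambda$ have ranges in $\cA\cap M$. Define $r$ by
$L^r=L^s\cup(L^q\setminus\theta_M)$ and
\[
\cF^r_{\theta\eta}=
\begin{cases}
\cF^s_{\theta\eta}&\text{if }\eta<\theta_M,\\
\cF^q_{\theta_M\eta}\cdot\pi_M^{-1}\cdot\cF^s_{\theta\lambda}
&\text{if }\theta<\theta_M\le\eta,\\
\cF^q_{\theta\eta}&\text{if }\theta_M\le\theta.
\end{cases}
\]
Below $\theta_M$ use the marks of $s$, and from $\theta_M$ on use those of
$q$.

\emph{$r$ is a segment.} The composition law follows from those for $s$ and
$q$. The levels of $s$ are directed or split as they were in $s$, and
$\theta_M$ is directed because $\lambda$ is directed in $s$. Let
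$\theta_M<\eta\le\lambda$. If $\eta$ is split in $q$, its predecessor is at
least $\theta_M$, so it is split in $r$. If $\eta$ is directed in $q$, then it
is directed in $r$, because every map of $r$ into $\eta$ from below $\theta_M$
factors through a member of $\cF^q_{\theta_M\eta}$.

\emph{$r$ is a condition.} (P1) is clear. If $\theta<\theta_M\le\eta$, then by
Lemma \ref{marks}(1) each $f\in\cF^r_{\theta\eta}$ satisfies
\begin{equation}\label{newmaps}
\rge(f)=\rge(g)[u]\quad\text{for some }g\in\cF^q_{\theta_M\eta}
\text{ and }u\in\Gamma(m_M).
\end{equation}
This gives (P2), since $T$ is closed and $\cA$ is a $T$-family. Clause (P3) is
unchanged at levels of $s$. It holds at $\theta_M$ by \eqref{newmaps}, and
because the marks of $s$ lie in $R\cap M=R(m_M)$.

Suppose $\eta>\theta_M$ has mark $m$. Then $m_M\in R(m)$ by (P3)(c) for $q$,
so $R(m_M)\cup\Gamma(m_M)\subseteq R(m)$ by Lemma \ref{marks}(3). Thus the
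marks of $s$ are in $R(m)$. Also, in \eqref{newmaps} we have
$\rge(g)\in\Gamma(m)$ and $u\in T\cap R(m)$, so $\rge(f)\in\Gamma(m)$ by Lemma
\ref{marks}(2). The remaining instances of (P3) at $\eta$ hold because they do
in $q$.

\emph{$r$ extends $s$ and $q$.} As $\pi_M\in\cF^q_{\theta_M\lambda}$, we have
$\cF^s_{\theta\lambda}\subseteq\cF^r_{\theta\lambda}$, and so $r\le s$. If
$\theta\in L^q\cap\theta_M$ and $\eta\ge\theta_M$, then
\[
\cF^q_{\theta\eta}=\cF^q_{\theta_M\eta}\cdot\pi_M^{-1}\cdot
\cF^{q\on M}_{\theta\lambda}\subseteq\cF^r_{\theta\eta}.
\]
The other requirements for $r\le q$ follow from $s\le q\on M$.
\end{proof}

\begin{proposition}\label{proper}
Let $M$ be very good, with $\Pbb\in M$. Then $q_M$ is strongly
$(M,\Pbb)$-generic. Each $p\in\Pbb\cap M$ has an extension $r\le q_M$ whose
largest level is $\theta_M$, with $\cF^r_{\theta_M\lambda}=\{\pi_M\}$. Hence
$\Pbb$ is strongly proper on a stationary set, and preserves $\kappa^+$.
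\end{proposition}

\begin{proof}
If $D$ is dense in $\Pbb\cap M$ and $q\le q_M$, choose $s\in D$ below
$q\on M$ and apply Lemma \ref{gluing}. For the second claim, note that
$q_M\on M$ is the empty condition, and take the $r$ constructed above from
$q_M$ and $s=p$.
\end{proof}

\begin{corollary}\label{ssp}
If $E\subseteq\kappa^+$ and $\{Y\in\cS\mid Y\cap\kappa^+\in E\}$ is
$\kappa$-stationary, then $\Pbb$ forces that $E$ is stationary.
\end{corollary}

\begin{proof}
Given $p$ and a name $\dot C$ for a club, choose a very good $M$ containing
$p$, $\dot C$ and $\Pbb$, with $\delta_M\in E$. Then $q_M$ is compatible with
$p$ and forces $\delta_M\in\dot C$.
\end{proof}

\section{Preservation of $\lambda$ and greater cardinals}\label{large}

We prove the chain condition in a form which also yields the antichain
property.

\begin{proposition}\label{knaster}
Let $p_\xi\in\Pbb$ and $\xi\le\nu^\xi<\lambda$ for each $\xi<\lambda$. There is
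$Z\subseteq\lambda$ of size $\lambda$ such that, for all $\xi<\xi'$ in $Z$, we
have $\nu^\xi<\nu^{\xi'}$ and there is $r\le p_\xi,p_{\xi'}$ with the following
property. For some split level $\eta$ of $r$, with predecessor $\theta$ and
$\cF^r_{\theta\eta}=\{\id,h\}$, there are $g\in\cF^r_{\eta\lambda}$ and
$i<\theta$ such that
\[
g(i)=\nu^\xi\quad\text{and}\quad g(h(i))=\nu^{\xi'}.
\]
In particular $\Pbb$ is $\lambda$-Knaster.
\end{proposition}

\begin{proof}
By Proposition \ref{proper} we may assume that $p_\xi$ has a largest level,
that there is just one map $g_\xi$ from that level into $\lambda$, and that
$\nu^\xi\in Y_\xi=\rge(g_\xi)$. The \emph{lower part} of $p_\xi$ consists of
its levels, the maps between them, and its marks. By (P2) and Remark
\ref{arith-remark} there are at most $|R|^{<\kappa}<\lambda$ lower parts.

If $\cf(\xi)=\kappa^+$ then $Y_\xi\cap\xi$ is bounded in $\xi$. By Fodor's
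lemma and thinness there is a stationary $Z$ on which $Y_\xi\cap\xi$ has a
constant value $Y$. Shrinking $Z$, we may assume that the lower part of
$p_\xi$ is constant, with largest level $\theta$, that
$i=g_\xi^{-1}(\nu^\xi)$ is constant, and that $Y_\xi\subseteq\xi'$ for
$\xi<\xi'$ in $Z$.

Fix $\xi<\xi'$ in $Z$. Let $g:\eta\to\lambda$ enumerate $Y_\xi\cup Y_{\xi'}$,
which is in $\cA$. The sets $Y$, $Y_\xi\setminus Y$ and $Y_{\xi'}\setminus Y$
lie one above another in that order, and $\otp(Y)\le i<\theta$. So
$g^{-1}\cdot g_\xi=\id$ and $h=g^{-1}\cdot g_{\xi'}$ form an exact
amalgamation pair. Also $\rge(h)=Y_{\xi'}/(Y_\xi\cup Y_{\xi'})\in T$.

Let $r$ consist of the common lower part and one new unmarked level $\eta$,
with $\cF^r_{\eta\lambda}=\{g\}$. For levels $\zeta\le\theta$ put
\[
\cF^r_{\zeta\eta}=\{\id,h\}\cdot\cF^r_{\zeta\theta},\qquad
\cF^r_{\zeta\lambda}=g\cdot\cF^r_{\zeta\eta}.
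\]
Then $\eta$ is split and $\lambda$ is directed. Clause (P2) holds by the
closure properties of $T$ and $\cA$, and there are no new instances of (P3).
So $r$ is a condition, and it is as required.
\end{proof}

\section{Showing that $\Pbb$ adds a $(\kappa^+,1)$-simplified morass}
\label{adds}

\begin{proposition}\label{generic}
$\Pbb$ forces that $\lambda=\kappa^{++}$ and that there is a stationary
$(\kappa^+,1)$-simplified morass with the antichain property.
\end{proposition}

\begin{proof}
Let $G$ be generic and let $(L,\cF,m)$ be its union, as in Lemma \ref{unions}.
By Proposition \ref{proper}, every element of $V$ belongs to a very good $M$
with $q_M\in G$. Hence the marked levels are unbounded in $\kappa^+$, and the
ranges of the maps into $\lambda$ cover $\lambda$. Enumerate $L\cup\{\lambda\}$
increasingly as $\tup{\theta_\alpha\mid\alpha\le\kappa^+}$, and index the sets
of maps accordingly.

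We have (M2) and (M5). A successor level is either split, or directed and so
reached by a single map from the level before it. This is (M3). A limit level
cannot be split, which gives (M4). For (M1), let $\theta\le\eta$ be in $L$, and
take a marked level $\zeta>\eta$ and $g\in\cF_{\eta\zeta}$. Then
$f\mapsto\rge(g\cdot f)$ injects $\cF_{\theta\eta}$ into $\Gamma(m(\zeta))$,
which has size at most $\kappa$. By Lemma \ref{filtrations} every $\xi<\lambda$
has size at most $\kappa^+$ in $V[G]$. Since $\kappa$, $\kappa^+$ and $\lambda$
are preserved, (M6) follows.

Let $\dot F$ name a function from ${}^{<\kappa}\lambda$ to $\lambda$, and take a
very good $M$ containing $\dot F$ and $\Pbb$, with $q_M\in G$. No sequences of
length $\lk$ are added, ${}^{<\kappa}M\subseteq M$, and $q_M$ is generic for
$M$. So $\rge(\pi_M)$ is closed under $\dot F^G$. Thus the morass is
stationary.

Finally suppose $p$ forces that $\dot Z$ is unbounded in $\lambda$. For each
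$\xi$ choose $\nu^\xi\ge\xi$ and $p_\xi\le p$ forcing $\nu^\xi\in\dot Z$. Take
$r,\theta,\eta,g,h,i$ as in Proposition \ref{knaster}, for some pair
$\xi<\xi'$. Write $\nu=\nu^\xi$ and $\nu'=\nu^{\xi'}$, and suppose $r\in G$.
Then $\theta=\theta_\beta$ and $\eta=\theta_{\beta+1}$ for some $\beta$. If
$\alpha>\beta$, then $g$ factors through level $\alpha$, so
$\nu_\alpha<\nu'_\alpha$. Also $\nu_\beta=\nu'_\beta=i$. So, by Lemma
\ref{filtrations}, $\nu_\alpha=\nu'_\alpha$ whenever $\alpha\le\beta$ and these
are defined. The antichain property follows by density.
\end{proof}

\section{Showing that the hypothesis is necessary}\label{necessary}

We now stop assuming $\FT(\kappa,\lambda)$. Let $W$ be an outer model in which
$\kappa$ and $\kappa^+$ are still cardinals, $\lambda=\kappa^{++}$, and there
is a $(\kappa^+,1)$-simplified morass. Let the sets $X^\xi_\delta\in W$ be
given by Lemma \ref{filtrations}. We shall recover a witness to
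$\FT(\kappa,\lambda)$ in $V$ from these sets.

Let $\cN\in V$ be a set of good submodels of some $H_\chi$, whose union is
$H_\chi$. Say that \emph{almost all} $N$ have a property if there is
$x\in H_\chi$ such that every $N\in\cN$ containing $x$ has it. This notion is
closed under finite conjunctions. Let $\cB\in V$ be a subset of
$[\lambda]^{\le\kappa}$ of size at most $\lambda$. Consider the following
statement.
\begin{itemize}
\item[$(*)$] Let $\kappa^+\le\xi<\lambda$ and $S\in V$. Suppose that in $W$
there is a club of $\delta<\kappa^+$ such that $X^\xi_\delta\in\cB$ implies
$X^\xi_\delta\in S$. Then $N\cap\xi\in S$ for almost all $N$.
\end{itemize}

\begin{proposition}\label{descent}
If $(*)$ holds then $\FT(\kappa,\lambda)$ holds in $V$. Moreover the witness
$\cS$ can be chosen so that $\{Y\in\cS\mid Y\cap\kappa^+\in E\}$ is
$\kappa$-stationary for each $E\subseteq\kappa^+$ in $V$, unless
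$\delta_N\notin E$ for almost all $N$.
\end{proposition}

\begin{proof}
As $\lambda=\kappa^{++}$ in $W$, we have the following covering property. If
$P\in W$ has size at most $\kappa^+$ there, and $Q\in V$ has size at most
$\lambda$ in $V$, then $P\cap Q$ is included in a set of $V$ of size less than
$\lambda$. Indeed, $P\cap Q$ is bounded in an enumeration of $Q$ from $V$.

\emph{Step 1: the family.} By covering and Lemma \ref{filtrations}, there is a
closed $T\in V$ of size less than $\lambda$ which contains
$X^\xi_\alpha/X^\xi_\delta$ whenever $\alpha\le\delta$ and both sets are in
$\cB$. In $V$ define
\[
\cA=\{X\in[\lambda]^{\le\kappa}\mid X/(N\cap\lambda)\in T
\text{ for almost all }N\}.
\]
Any given $X$ is a subset of almost all $N$. So the identities for patterns
show that $\cA$ is a $T$-family.

Let $\kappa^+\le\xi<\lambda$. If $X=X^\xi_\alpha\in\cB$, then $X\in\cA$. To
see this, apply $(*)$ to $S=\{Y\in[\xi]^{\le\kappa}\mid X/Y\in T\}$, and note
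that $X/(N\cap\xi)=X/(N\cap\lambda)$. Applying $(*)$ to $S=\emptyset$ shows
that $X^\xi_\alpha\in\cB$ for unboundedly many $\alpha$. Hence $\cA$ is
cofinal in $[\lambda]^{\le\kappa}$, and
\begin{equation}\label{generated}
\cA\cap\cP(\xi)=\{X^\xi_\alpha[t]\mid\alpha<\kappa^+,\ X^\xi_\alpha\in\cA,\
t\in T\}.
\end{equation}
This set has size at most $\kappa^+$ in $W$, and so size less than $\lambda$
in $V$. Thus $\cA$ is thin. Enumerate it in $V$ as $\tup{a_i\mid i<\lambda}$.

\emph{Step 2: the types.} In $W$, enumerate $T$ as
$\tup{t_\beta\mid\beta<\kappa^+}$ and put
\[
\tau(\xi,\delta)=\{u[t_\beta]\mid\beta<\delta,\ u\in T,\
u=X^\xi_\alpha/X^\xi_\delta\text{ for some }\alpha<\delta\}.
\]
By Lemma \ref{filtrations} there are at most $\kappa^+$ of these sets. By
covering there is $\cT\in V$, of size less than $\lambda$, which contains each
$\tau(\xi,\delta)$ that equals $\tp(Y)$ for some $Y\in\cA$. Let
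\[
\cS=\{Y\in\cA\mid\tp(Y)\in\cT\}.
\]

\emph{Step 3: stationarity.} Let $F:{}^{<\kappa}\lambda\to\lambda$ be in $V$.
By thinness and Remark \ref{arith-remark} there is $\xi<\lambda$, of
cofinality $\kappa^+$ in $V$, which is closed under $F$ and satisfies
$\cA\cap\cP(\xi)=\{a_i\mid i<\xi\}$. By \eqref{generated}, the two sides of
\begin{equation}\label{agree}
\{a_i\mid i\in X^\xi_\delta\}=
\{X^\xi_\alpha[t_\beta]\mid\alpha,\beta<\delta,\ X^\xi_\alpha\in\cA\}
\end{equation}
define filtrations of $\cA\cap\cP(\xi)$ in $W$. So \eqref{agree} holds for a
club of $\delta$.

Take such a $\delta$ with $Y=X^\xi_\delta\in\cB$. Then $Y\in\cA$. As $\cA$ is
a $T$-family, for $\alpha<\delta$ we have $X^\xi_\alpha\in\cA$ if and only if
$X^\xi_\alpha/Y\in T$. Taking patterns in $Y$ on both sides of \eqref{agree}
now gives $\tp(Y)=\tau(\xi,\delta)$. Hence $Y\in\cS$.

By $(*)$, $N\cap\xi\in\cS$ for almost all $N$. For almost all $N$ this set is
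also closed under $F$. It includes $\kappa$, and its intersection with
$\kappa^+$ is $\delta_N$. Both conclusions follow.
\end{proof}

\begin{proposition}\label{cases}
There are $\cN$ and $\cB$ satisfying $(*)$ in each of the following cases.
\begin{enumerate}[(1)]
\item $W=V[G]$ for a $\lambda$-cc forcing $\Qbb$ which is proper on a
stationary set.
\item $\lambda=\kappa^{++}$ in $V$, and $W=V[G]$ for a forcing $\Qbb$ which is
proper on a stationary set.
\item $\lambda=\kappa^{++}$ in $V$, and every stationary subset of
$\{\delta<\kappa^+\mid\cf(\delta)=\kappa\}$ in $V$ is stationary in $W$. In
this case $\cN$ can be the set of all good submodels of $H_\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) and (2), let $\cN$ be the set of models witnessing properness. Fix
names $\dot X^\xi_\delta$, and work below a condition of $G$ which forces them
to be as in Lemma \ref{filtrations}. In (1), let $\cB$ be the set of $X\in V$
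such that some condition forces $\check X=\dot X^\xi_\delta$ for some $\xi$ and
$\delta$. By the chain condition, $|\cB|\le\lambda$. In (2) and (3), fix in $V$
a filtration $\tup{Y^\xi_\delta\mid\delta<\kappa^+}$ of each $\xi<\lambda$, and
let $\cB$ consist of all the $Y^\xi_\delta$. Note that
$N\cap\xi=Y^\xi_{\delta_N}$ for almost all $N$.

Let $\xi$ and $S$ be as in $(*)$. In (1) and (2), take $q\in G$ which forces
that $\dot D$ is a club witnessing the hypothesis of $(*)$. Let $N\in\cN$
contain $q$, $\xi$, $\dot D$ and the sequence of names, and let $q'\le q$ be
$(N,\Qbb)$-generic. Then $q'$ forces that $\delta_N\in\dot D$ and that
$\dot X^\xi_{\delta_N}=N\cap\xi$. In either case $N\cap\xi\in\cB$ for almost
all such $N$, and therefore $N\cap\xi\in S$.

In (3), $X^\xi_\delta=Y^\xi_\delta$ for a club of $\delta$ in $W$. So
$\{\delta\mid\cf^V(\delta)=\kappa,\ Y^\xi_\delta\notin S\}$ is nonstationary in
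$W$, and hence in $V$. Thus $\delta_N$ avoids it for almost all $N$.
\end{proof}

\section{Models over which no morass can be added}\label{negative}

In this section $\kappa=\omega$. An outer model is \emph{correct} if it has
the same $\omega_1$ and $\omega_2$ as $V$, and `morass' means
$(\omega_1,1)$-simplified morass.

\begin{lemma}\label{outer}
Suppose a correct outer model $W$ has a morass. Then there is
$T\subseteq[\omega_1]^{\le\omega}$ in $V$, of size at most $\omega_1$, with the
following property. For each $\gamma\in(\omega_1,\omega_2)$ and each filtration
$\tup{Y_\delta\mid\delta<\omega_1}\in V$ of $\gamma$, there is a club $D\in W$
such that:
\begin{enumerate}[(1)]
\item $Y_\delta/Y_{\delta'}\in T$ for all $\delta<\delta'$ in $D$;
\item if $\cf(\gamma)=\omega_1$, and
$\tup{Y^\beta_\delta\mid\delta<\omega_1}$ is any filtration of $\beta$ for each
$\beta<\gamma$, then every $Y_\delta$ with $\delta\in D$ equals
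$Y^\beta_{\delta'}[t]$ for some $\beta<\gamma$, $\delta'<\omega_1$ and
$t\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix in $V$ one filtration of each $\gamma$. At most $\omega_2$ patterns occur
between their members. At most $\omega_1$ of these are of the form
$X^\xi_\alpha/X^\xi_\delta$, with the sets $X^\xi_\delta\in W$ as in Lemma
\ref{filtrations}. Since $\omega_2$ is regular in $W$, they are covered by a
set $T\in V$ of size at most $\omega_1$. Any two filtrations of $\gamma$ agree
on a club, and (1) follows.

For (2), choose $\beta<\gamma$ with $Y_\delta\subseteq\beta$. Then choose
$\delta'>\delta$ in $D$ with $Y_{\delta'}\cap\beta=Y^\beta_{\delta'}$, and let
$t=Y_\delta/Y_{\delta'}$.
\end{proof}

A \emph{disjoint club sequence} is a sequence
$\tup{\cC_\gamma\mid\gamma\in A}$ of pairwise disjoint sets, where $A$ is a
stationary subset of $\{\gamma<\omega_2\mid\cf(\gamma)=\omega_1\}$ and
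$\cC_\gamma$ is club in $[\gamma]^{\le\omega}$. Friedman and Krueger \cite{FK}
proved that Martin's Maximum implies that there is one.

\begin{proposition}\label{DCS}
If there is a disjoint club sequence then no correct outer model has a morass.
\end{proposition}

\begin{proof}
Suppose otherwise, and take $T$ from Lemma \ref{outer}. Fix in $V$ a filtration
$\tup{Y^\beta_\delta\mid\delta<\omega_1}$ of each $\beta<\omega_2$. For
$\gamma\in A$ above $\omega_1$, apply Lemma \ref{outer}(2) to a filtration of
$\gamma$ which lies in $\cC_\gamma$. We find $\beta<\gamma$, $\delta'<\omega_1$
and $t\in T$ with $Y^\beta_{\delta'}[t]\in\cC_\gamma$. The existence of such a
triple is a statement about $V$. By Fodor's lemma in $V$, one triple serves for
two different $\gamma$. This contradicts disjointness.
\end{proof}

A disjoint club sequence needs a Mahlo cardinal \cite{FK}. To use only an
inaccessible we code reals into patterns. If $\nu>\omega_1$ is regular and
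$S\subseteq\{\beta<\nu\mid\cf(\beta)=\omega\}$ is stationary, let $\Fbb(S)$
consist of the continuous increasing functions from countable successor
ordinals into $S$, ordered by extension. It adds a continuous increasing
function from $\omega_1$ into $S$ which is cofinal in $\nu$. We use the
following results of Jensen as a black box. See \cite{Jensen} for $\Fbb(S)$,
which is subcomplete and hence subproper, and \cite{FS} for subproper forcing
and its iteration.

\begin{fact}\label{subproper}
Subproper forcings preserve $\omega_1$ and are closed under two-step
iteration. Cohen forcing, countably closed forcings and the forcings $\Fbb(S)$
are subproper. Let $\tup{\Bbbb_j\mid j\le\lambda}$ be a revised countable
support iteration in which each quotient $\Bbbb_{j+1}/\dot G_j$ is forced to be
non-trivial and subproper, and $\Bbbb_{j+1}$ forces $|\Bbbb_j|\le\omega_1$.
Then every $\Bbbb_j$ is subproper.
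\end{fact}

\begin{proposition}\label{inaccessible}
Let $\lambda$ be inaccessible in $L$. There is a generic extension $V$ of $L$,
in which $\lambda=\omega_2$, such that no correct outer model of $V$ has a
morass.
\end{proposition}

\begin{proof}
Work first in $L$. For each regular $\nu\in(\omega_1,\lambda)$ fix disjoint
stationary sets $S^0_\nu,S^1_\nu\subseteq\{\beta<\nu\mid\cf(\beta)=\omega\}$.
Define a revised countable support iteration $\tup{\Bbbb_j\mid j\le\lambda}$ as
follows. At a stage $i$ which is zero or a limit, add a Cohen real
$c_i\in2^\omega$. At stage $i+n+1$, let
$\nu_{i,n}=(|\Bbbb_{i+n+1}|+\omega_1)^+$ and force with
$\Fbb(S^{c_i(n)}_{\nu_{i,n}})$. The set used is still stationary, since the
preceding forcing is smaller than $\nu_{i,n}$. End each stage $j$ with a
countably closed collapse of $|\Bbbb_j|$ to $\omega_1$.

By Fact \ref{subproper}, $\omega_1$ is preserved. Each $\Bbbb_j$ with
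$j<\lambda$ has size less than $\lambda$, so the usual argument shows that
$\Bbbb_\lambda$ is $\lambda$-cc. Thus $\lambda=\omega_2$ in $V=L[G]$.

Suppose some correct outer model of $V$ has a morass, and take $T$ from Lemma
\ref{outer}. By the chain condition $T\in L[G_i]$ for some limit $i<\lambda$.
Write $\nu_n=\nu_{i,n}$, $S_n=S^0_{\nu_n}$ and $\gamma=\sup_n\nu_n$. The
sequence $z=\tup{(\nu_n,S_n)\mid n<\omega}$ is in $L_\lambda$. Let
$f_n:\omega_1\to\nu_n$ be the function added at stage $i+n+1$.

In $V$, take a continuous $\in$-chain $\tup{N_\delta\mid\delta<\omega_1}$ of
countable elementary submodels of a large $H_\chi$, all containing $L_\lambda$,
$z$ and $\tup{f_n\mid n<\omega}$. The sets $Y_\delta=N_\delta\cap\gamma$ form a
filtration of $\gamma$. For every $\delta$ and $n$,
\[
\sup(Y_\delta\cap\nu_n)=f_n(N_\delta\cap\omega_1)\in S^{c_i(n)}_{\nu_n}.
\]
Fix $\delta<\delta'$, and let $\rho$ be the transitive collapse of
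$N_{\delta'}\cap L_\lambda$. By condensation $\rho(z)\in L$. Put
$t=Y_\delta/Y_{\delta'}=\rho``Y_\delta$. The ordinal $\sup(Y_\delta\cap\nu_n)$
is in $N_{\delta'}$, and $\rho$ sends it to $\sup(t\cap\rho(\nu_n))$. Hence
\[
c_i(n)=0\quad\Longleftrightarrow\quad\sup(t\cap\rho(\nu_n))\in\rho(S_n).
\]
So $c_i$ is computed from $t$ and $\rho(z)$. As $c_i\notin L[G_i]$, we have
$t\notin T$. This holds for all $\delta<\delta'$, contrary to Lemma
\ref{outer}(1).
\end{proof}

The next result explains why our forcing is only claimed to be proper on a
stationary set. It applies to Baumgartner's model of the Proper Forcing Axiom.

\begin{proposition}\label{PFA}
Let $\lambda$ be inaccessible in $U$. Let $V=U[G]$ be obtained by a countable
support iteration of length $\lambda$ of proper forcings of size less than
$\lambda$. Suppose that $\lambda=\omega_2^V$ and that unboundedly many iterands
are Cohen forcing. Then $\FT(\omega,\omega_2)$ holds in $V$. However, every
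correct outer model of $V$ with a morass destroys a stationary subset of
$\omega_1$.
\end{proposition}

\begin{proof}
The first claim is Corollary \ref{examples}(3). For the second, take $T$ from
Lemma \ref{outer}. By the $\lambda$-cc there is a stage $\alpha$, whose iterand
is Cohen forcing, such that $T\in U'=U[G_\alpha]$. Let $\gamma=\omega_2^{U'}$;
it has cofinality $\omega_1$ in $V$. Let $\tup{Y_\delta\mid\delta<\omega_1}$ be
a filtration of $\gamma$ in $V$. Apply Lemma \ref{outer}(2), using filtrations
from $U'$ of the ordinals below $\gamma$. We see that
$E=\{\delta\mid Y_\delta\notin U'\}$ is nonstationary in the outer model.

On the other hand, after a Cohen real is added to $U'$, the countable subsets
of $\gamma$ which are not in $U'$ form a stationary set \cite{AS,Gitik}. The
rest of the iteration is proper, so $E$ is stationary in $V$.
\end{proof}

Finally, under a covering assumption $\FT(\omega,\omega_2)$ is necessary for
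\emph{every} correct outer model.

\begin{proposition}\label{covering}
Suppose there is $A\subseteq\omega_1$ such that every countable subset of
$\omega_2$ is included in a countable member of $L[A]$. If some correct outer
model has a morass, then $\FT(\omega,\omega_2)$ holds.
\end{proposition}

\begin{proof}
Take $T$ from Lemma \ref{outer}. By coding more into $A$, we may assume that
$U=L[A]$ includes $T$ and has the same $\omega_1$ as $V$. Then CH holds in $U$.
By Lemma \ref{inner} it is enough to show that $U\cap[\omega_2]^\omega$ is
stationary.

Given $F$, choose $\gamma\in(\omega_1,\omega_2)$ closed under $F$. Take a
continuous $\in$-chain $\tup{N_\delta\mid\delta<\omega_1}$ of countable
elementary submodels of a large $H_\chi$ containing $F$, $A$ and $\gamma$. Put
$Y_\delta=N_\delta\cap\gamma$. By Lemma \ref{outer}(1) there are
$\delta<\delta'$ with $Y_\delta/Y_{\delta'}\in U$.

By elementarity there is a countable $Z\in U\cap N_{\delta'}$ with
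$Y_\delta\subseteq Z\subseteq\gamma$. The transitive collapse of
$N_{\delta'}\cap L_{\omega_2}[A]$ has the form $L_\beta[A\cap N_{\delta'}]$, so
it is included in $U$. The collapsing map sends $Z$ to $Z/Y_{\delta'}$, which
is therefore in $U$. Hence
\[
Y_\delta=Z\big[(Y_\delta/Y_{\delta'})/(Z/Y_{\delta'})\big]\in U,
\]
and $Y_\delta$ is closed under $F$.
\end{proof}

\section{Summary of results}\label{summary}

\begin{theorem}\label{main}
Suppose $\kappa^{<\kappa}=\kappa$ and $\lambda>\kappa^+$ is regular. The
following are equivalent.
\begin{enumerate}[(a)]
\item $\FT(\kappa,\lambda)$.
\item There is a $\lk$-directed closed, $\lambda$-Knaster forcing of size
$\lambda$, whose conditions consist of fewer than $\kappa$ maps and marks,
which is strongly proper on a stationary set. It forces that
$\lambda=\kappa^{++}$ and that there is a stationary $(\kappa^+,1)$-simplified
morass with the antichain property.
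\item Some $\lambda$-cc forcing which is proper on a stationary set preserves
$\kappa$, and forces that $\lambda=\kappa^{++}$ and that there is a
$(\kappa^+,1)$-simplified morass.
\end{enumerate}
If $\lambda=\kappa^{++}$, then the forcing in (b) preserves all cardinals and
cofinalities, and the chain condition may be omitted from (c).
\end{theorem}

\begin{proof}
Lemma \ref{unions} and Propositions \ref{proper}, \ref{knaster} and
\ref{generic} show that (a) implies (b). Clearly (b) implies (c). Both versions
of (c) imply (a), by Propositions \ref{descent} and \ref{cases}.
\end{proof}

Under Morgan's hypothesis we may take $\cS=[\lambda]^{\le\kappa}$. Then $\Pbb$
has generic conditions for all good models containing the relevant parameters,
and we recover his theorem. Corollary \ref{examples} gives further cases, such
as the following.

\begin{corollary}
Over any proper forcing extension of a model of CH, and over Baumgartner's
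model of the Proper Forcing Axiom, an $(\omega_1,1)$-simplified morass can be
added by an $\omega_2$-Knaster forcing with finite conditions which preserves
all cardinals.
\end{corollary}

\begin{theorem}
Suppose $\kappa^{<\kappa}=\kappa$. Suppose some outer model with a
$(\kappa^+,1)$-simplified morass preserves $\kappa$, $\kappa^+$, $\kappa^{++}$
and all stationary subsets of $\{\delta<\kappa^+\mid\cf(\delta)=\kappa\}$. Then
there is a forcing as in Theorem \ref{main}(b), with $\lambda=\kappa^{++}$,
which also preserves all these stationary sets.
\end{theorem}

\begin{proof}
For any such stationary set $E$, every $x\in H_\chi$ lies in a good $N$ with
$\delta_N\in E$. Now apply Propositions \ref{cases}(3) and \ref{descent}, and
Corollary \ref{ssp}.
\end{proof}

\begin{theorem}\label{no-morass}
Let $\Phi$ be the statement that no forcing extension with the same $\omega_1$
and $\omega_2$ has an $(\omega_1,1)$-simplified morass.
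\begin{enumerate}[(1)]
\item Martin's Maximum implies $\Phi$.
\item $\Phi$ is equiconsistent with the existence of an inaccessible cardinal.
\item If, for some $A\subseteq\omega_1$, every countable subset of $\omega_2$
is included in a countable member of $L[A]$, then $\Phi$ holds if and only if
$\FT(\omega,\omega_2)$ fails.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{DCS}, and part (3) from Proposition
\ref{covering} and Theorem \ref{main}. One direction of (2) is Proposition
\ref{inaccessible}. Conversely, suppose $\omega_2$ is not inaccessible in $L$.
Then for some $A\subseteq\omega_1$ the model $L[A]$ has the same $\omega_1$ and
$\omega_2$, and satisfies CH. So $\Phi$ fails, by Corollary \ref{examples}(2)
and Theorem \ref{main}.
\end{proof}

\begin{remark}
Take $\lambda$ in Proposition \ref{inaccessible} to be the least inaccessible
of $L$. Then $\omega_2$ is not Mahlo in $L$, so $\square_{\omega_1}$ holds by a
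theorem of Jensen. Hence there is a special $\omega_2$-Aronszajn tree, and so a
thin stationary subset of $[\omega_2]^\omega$ by \cite{FK}. Thus thinness
alone, which is enough for adding clubs, is not enough for adding morasses.
\end{remark}

Two questions remain. We do not know whether Theorem \ref{no-morass}(3) holds
without the covering assumption. By Section \ref{necessary}, a counterexample
would need a forcing which destroys stationary subsets of $\omega_1$ and is not
proper on a stationary set. Nor do we know whether the analogue of $\Phi$ for
an uncountable $\kappa=\kappa^{<\kappa}$ is consistent with
$\kappa^{++}$ and $\kappa^+$ in place of $\omega_2$ and $\omega_1$.

\end{document}
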